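\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\def\bM{\mathbb{M}}
\def\bP{\mathbb{P}}
\def\bH{\mathbb{H}}
\def\bC{\mathbb{C}}
\def\cD{\mathcal{D}}
\def\<{\langle}
\def\>{\rangle}
\def\Tr{\mathrm{Tr}\,}
\def\Im{\mathrm{Im}\,}
\def\diag{\mathrm{diag}}
\def\sym{\mathrm{sym}}

\begin{document}
\baselineskip=16pt

\centerline{\LARGE Quasi-entropy type functions and homogeneity:}
\medskip
\centerline{\LARGE a short proof of the Hiai--Petz theorem}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A theorem of Hiai and Petz relates six convexity and concavity properties of
$\Tr X^*(f(L_AR_B^{-1})R_B)^{-\theta}(X)$ to operator monotonicity of $f$ and to the size of
$\theta$. We give a short proof of the whole theorem, in which L\"owner's theorem is the
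only result quoted from the theory of operator functions. The proof also shows that joint
log-concavity and joint concavity are equivalent for this family of functions.
\end{abstract}

\section*{Introduction}

The concavity and convexity theorems of Lieb \cite{Li} and Ando \cite{An} concern the trace
functions $\Tr X^*A^pXB^q$. Replacing powers by a general function $f$ leads to the
quasi-entropies \cite{Pe1} and the monotone metrics \cite{Pe2} of Petz. These are obtained
for $\theta=-1$ and $\theta=1$, respectively, from
$$
I_f^\theta(A,B,X)=\Tr X^*(f(L_AR_B^{-1})R_B)^{-\theta}(X).
$$
Hiai and Petz showed in \cite{HP1} that this function is convex in $(A,B,X)$ if $f$ is
operator monotone and $0<\theta\le1$. In \cite[Theorem 2.1]{HP2} they proved the converse
and found restrictions on $f$ and $\theta$ under five related hypotheses. The sufficiency
results and their monotonicity versions have been revisited since, for instance in
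\cite{CM,Hi}, but we know of no other proof of the full theorem.

Most of the work in \cite{HP2} goes into necessity. The proof passes to an
infinite-dimensional Hilbert space and applies the characterizations of operator log-convex
and log-concave functions by Ando and Hiai \cite{AH}, followed by L\"owner's theorem. The
bounds on $\theta$ involve two Hessian determinants, growth estimates drawn from three
integral representations, and a division into four cases.

Of these ingredients we keep only L\"owner's theorem. The main observation is that
$(I_f^\theta)^{-1/\theta}$ is homogeneous of degree one in $(A,B)$. Convexity of a single
superlevel set therefore makes it superadditive, and hence increasing. This replaces the
results of \cite{AH}, for the convex and the log-concave hypotheses at once. Next, a
completion of squares identifies convexity in three variables with concavity in two, and it
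also yields sufficiency. Finally, the bounds $\theta\le1$ and $\theta\ge-2$ each come from
one test on $2\times2$ matrices. The first test needs only log-concavity, so one implication
of \cite{HP2} becomes an equivalence.

Section 1 fixes the notation and states L\"owner's theorem. Section 2 contains the theorem
and its proof, with the sources of borrowed ideas given where they are used. One sign in the
statement of \cite[Theorem 2.1\,(b)]{HP2} has to be adjusted, as Example \ref{E-2.4}
explains. All numbers cited from \cite{HP2} refer to its arXiv version.

\section{Notation and preliminaries}

\subsection{The functions $I_f^t$}

Let $\bM_n$ be the space of $n\times n$ complex matrices with the inner product
$\<X,Y\>:=\Tr X^*Y$. Its subsets $\bP_n$, $\cD_n$ and $\bH_n^0$ consist of the positive
definite matrices, the positive definite matrices of trace one, and the Hermitian matrices
of trace zero. Put $L_AX:=AX$ and $R_AX:=XA$. For Hermitian $A,B$, the inequalities $A\le B$,
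$L_A\le L_B$ and $R_A\le R_B$ are equivalent. We freely use the fact that inversion reverses
the order of positive definite operators.

Let $f:(0,\infty)\to(0,\infty)$ be any function; no regularity is assumed. For
$A,B\in\bP_n$, $X\in\bM_n$ and real $t\ne0$ set
$$
J_{A,B}:=f(L_AR_B^{-1})R_B,\qquad I_f^t(A,B,X):=\<X,J_{A,B}^{-t}X\>.
$$
The operator $J_{A,B}$ is positive definite on $\bM_n$. If $A=\sum_i\alpha_iP_i$ and
$B=\sum_j\beta_jQ_j$ are spectral decompositions, then
\begin{equation}\label{F-1.1}
I_f^t(A,B,X)=\sum_{i,j}\bigl(f(\alpha_i/\beta_j)\beta_j\bigr)^{-t}\,\Tr X^*P_iXQ_j,
\end{equation}
and each term is non-negative because $\Tr X^*P_iXQ_j=\|P_iXQ_j\|^2$. In particular,
\begin{align}
I_f^t(cA,cB,X)&=c^{-t}I_f^t(A,B,X),\qquad c>0,\label{F-1.2}\\
I_f^t(A,A,I_n)&=f(1)^{-t}\,\Tr A^{-t}.\label{F-1.3}
\end{align}
Write $\tilde f(x):=xf(1/x)$ and, for $r\ne0$,
$$
f_{r,\sym}:=\biggl(\frac{f^r+\tilde f^r}{2}\biggr)^{1/r}.
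$$
Since $f(\beta/\alpha)\alpha=\tilde f(\alpha/\beta)\beta$, formula \eqref{F-1.1} also gives
\begin{equation}\label{F-1.4}
I_f^t(A,B,X)+I_f^t(B,A,X^*)=2I_g^t(A,B,X),\qquad g:=f_{-t,\sym}.
\end{equation}

\subsection{L\"owner's theorem}

Put $\Omega:=\bC\setminus(-\infty,0]$, and let $\log$ and $\arg$ denote the principal
branches on $\Omega$. L\"owner's theorem (see \cite[Chapter V]{Bh}, and
\cite[Section 4]{Ha} for the form (L2)) states that the following are equivalent for
$\psi:(0,\infty)\to(0,\infty)$:
\begin{itemize}
\item[(L1)] $\psi$ is {\it operator monotone}, that is, $\psi(A)\le\psi(B)$ whenever
$A\le B$ in $\bP_n$, for all $n$;
\item[(L2)] $\psi(x)=\int_{[0,1]}(sx^{-1}+1-s)^{-1}\,d\mu(s)$ for a finite positive measure
$\mu$;
\item[(L3)] $\psi$ has a holomorphic extension to $\Omega$ with $\Im\psi(z)\ge0$ for
$\Im z>0$.
\end{itemize}
By (L2), the extension is either a positive constant or maps each of the open upper and
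lower half-planes into itself. Thus $\psi(\Omega)\subset\Omega$, and $0\le\arg\psi(z)<\pi$
for $\Im z>0$. By (L3), $x^\theta$ is operator monotone for $0<\theta\le1$.

\section{Convexity and concavity of $I_f^\theta$}

Fix $f:(0,\infty)\to(0,\infty)$ and a real $\theta\ne0$. We number the conditions as in
\cite{HP2}. Each of (i)--(vi) is required for all $n$, with $A,B\in\bP_n$ and $X\in\bM_n$,
and $X\ne0$ is understood under a logarithm.
\begin{itemize}
\item[(i)] $I_f^\theta(A,B,X)$ is convex in $(A,B,X)$;
\item[(ii)] $\log I_f^\theta(A,B,X)$ is convex in $(A,B)$ for each $X$;
\item[(iii)] $\theta>0$, and $I_f^\theta(A,B,X)$ is convex in $(A,B)$ for each $X$;
\item[(iv)] $I_f^\theta(A,B,X)$ is convex in $(A,B)$ for each $X$;
\item[(v)] $I_f^{-\theta}(A,B,X)$ is concave in $(A,B)$ for each $X$;
\item[(vi)] $\log I_f^{-\theta}(A,B,X)$ is concave in $(A,B)$ for each $X$;
\item[(vii)] $f$ is operator monotone and $0<\theta\le1$;
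\item[(viii)] $f$ is operator monotone and $0<\theta\le2$.
\end{itemize}
Conditions (i$'$)--(vi$'$) are (i)--(vi) restricted to $A=B\in\cD_n$. Conditions
(i$''$)--(vi$''$) carry the further restriction $X\in\bH_n^0$.

The following is \cite[Theorem 2.1]{HP2}, with the implication (vi) $\Rightarrow$ (vii)
added and with the sign of the symmetrization adjusted for (v) and (vi).

\begin{thm}\label{T-2.1}
For all $f$ and $\theta$ as above:
\begin{itemize}
\item[\rm(a)] Conditions {\rm(i$'$)--(vi$'$)} are equivalent to {\rm(i)--(vi)},
respectively.
\item[\rm(b)] Conditions {\rm(i$''$)--(iv$''$)} for $f$ are equivalent to {\rm(i)--(iv)} for
$f_{-\theta,\sym}$, and {\rm(v$''$), (vi$''$)} for $f$ are equivalent to {\rm(v), (vi)} for
$f_{\theta,\sym}$, respectively. In particular, if $f=\tilde f$, then
{\rm(i$''$)--(vi$''$)} are equivalent to {\rm(i)--(vi)}, respectively.
\item[\rm(c)] {\rm(vii)} $\Leftrightarrow$ {\rm(i)} $\Rightarrow$ {\rm(ii)}
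$\Leftrightarrow$ {\rm(iii)} $\Rightarrow$ {\rm(viii)}.
\item[\rm(d)] {\rm(vii)} $\Leftrightarrow$ {\rm(v)} $\Leftrightarrow$ {\rm(vi)}
$\Rightarrow$ {\rm(viii)}.
\item[\rm(e)] {\rm(iii)} $\Rightarrow$ {\rm(iv)} $\Rightarrow$
$\theta\in[-2,-1]\cup(0,2]$.
\end{itemize}
\end{thm}

\noindent{\it Proof of {\rm(a)} and {\rm(b)}.}\enspace
We use the familiar block matrix device, as \cite{HP2} does; one embedding serves for both
parts. Let $t=\theta$ for (i)--(iv) and $t=-\theta$ for (v), (vi), and put
$g:=f_{-t,\sym}$. By \eqref{F-1.4}, $I_f^t(\rho,\rho,H)=I_g^t(\rho,\rho,H)$ for Hermitian
$H$. So the primed and doubly primed conditions follow by restriction from the unprimed ones
for $f$ and for $g$, respectively.

For the converse, \eqref{F-1.2} lets us multiply the pairs $(A,B)$ in any given convexity or
concavity inequality by a common small constant. Hence we may work on the convex set
$\Tr(A+B)<1$. There we define
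$$
\rho:=\begin{bmatrix}A&0&0\\0&B&0\\0&0&1-\Tr(A+B)\end{bmatrix}\in\cD_{2n+1},\qquad
\hat X:=\begin{bmatrix}0&X&0\\0&0&0\\0&0&0\end{bmatrix}.
$$
The pair $(L_\rho,R_\rho)$ acts as $(L_A,R_B)$ on the $(1,2)$ block and as $(L_B,R_A)$ on
the orthogonal $(2,1)$ block. With \eqref{F-1.4} this gives
$$
I_f^t(\rho,\rho,\hat X)=I_f^t(A,B,X),\qquad
I_f^t(\rho,\rho,\hat X+\hat X^*)=2I_g^t(A,B,X).
$$
Here $\rho$ is affine in $(A,B)$, while $\hat X$ and $\hat X+\hat X^*\in\bH_{2n+1}^0$ are
real linear in $X$. Both converses follow.\qed

\bigskip
The remaining parts rest on two lemmas. The first is a weighted form of the variational
formula for the parallel sum \cite{AD}.

\begin{lemma}\label{L-2.2}
Let $S,T$ be positive definite operators on $\bM_n$, and let $0\le s\le1$. For every
$X\in\bM_n$,
$$
\<X,(sS+(1-s)T)^{-1}X\>
=\min_{sY+(1-s)Z=X}\bigl\{s\<Y,S^{-1}Y\>+(1-s)\<Z,T^{-1}Z\>\bigr\}.
$$
\end{lemma}

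\begin{proof}
Put $W:=(sS+(1-s)T)^{-1}X$. Under the constraint, the expression in braces equals
$$
\<X,W\>+s\|S^{-1/2}(Y-SW)\|^2+(1-s)\|T^{-1/2}(Z-TW)\|^2,
$$
and $Y=SW$, $Z=TW$ satisfy the constraint.
\end{proof}

The second lemma begins with a classical argument on homogeneous functions. Following
\cite{Li}, Hiai and Petz used that argument for (iii) $\Rightarrow$ (ii); our point is that
it gives monotonicity as well. The last paragraph of the proof is a shortened form of the
analytic continuation in \cite[Lemma 2.4]{HP2}, arranged so that it also yields
$\theta\le2$.

\begin{lemma}\label{L-2.3}
Let $\theta>0$ and $t\in\{\theta,-\theta\}$, and put $F_X(A,B):=I_f^t(A,B,X)^{-1/t}$.
Suppose that $\{F_X\ge1\}$ is a convex subset of $\bP_n\times\bP_n$ for all $n$ and all
non-zero $X\in\bM_n$. Then every such $F_X$ is concave, and {\rm(viii)} holds.
\end{lemma}

\begin{proof}
By \eqref{F-1.2}, $F_X$ is homogeneous of degree one. Given $U,V\in\bP_n\times\bP_n$, let
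$u:=F_X(U)>0$ and $v:=F_X(V)>0$. The set $\{F_X\ge1\}$ contains $U/u$ and $V/v$, hence also
their convex combination $(U+V)/(u+v)$. This says that
$$
F_X(U+V)\ge F_X(U)+F_X(V),
$$
and so $F_X$ is concave. If $A\le A'$, $B\le B'$ and $c>1$, then $U=(A,B)$ and
$V=(cA'-A,cB'-B)$ give $cF_X(A',B')\ge F_X(A,B)$. Letting $c\searrow1$, we see that $F_X$ is
increasing.

As $X$ is arbitrary, $J_{A,B}^\theta$ is increasing in $(A,B)$ if $t=-\theta$, and
$J_{A,B}^{-\theta}$ is decreasing if $t=\theta$. By inversion both statements hold in either
case. Put $g(x):=f(x)^\theta$ and $h(x):=(x/f(x))^\theta$. Since
$$
L_{g(A)}=J_{A,I_n}^\theta,\qquad R_{h(A)}=J_{I_n,A^{-1}}^{-\theta},
$$
both $g$ and $h$ are operator monotone.

Extend $g$ and $h$ to $\Omega$ by L\"owner's theorem. The identity
$\log g(z)+\log h(z)=\theta\log z$ holds on $(0,\infty)$, hence on $\Omega$. For $\Im z>0$
we obtain
$$
\arg g(z)+\arg h(z)=\theta\arg z,
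$$
where both terms on the left lie in $[0,\pi)$. Letting $\arg z\nearrow\pi$ gives
$\theta\le2$. Moreover $0\le\theta^{-1}\arg g(z)\le\arg z<\pi$, so the holomorphic extension
$\exp(\theta^{-1}\log g)$ of $f$ satisfies (L3). Thus $f$ is operator monotone.
\end{proof}

The first two steps below adapt known arguments. The passage from concavity to
three-variable convexity goes back to \cite{Li}, the parallel sum is used in the opposite
direction in \cite[Lemma 3.2]{AH}, and the analogous equivalence of monotonicity inequalities
appears in \cite{HP1,CM}. The derivation of concavity from harmonic means is that of
\cite{An,KA}.

\bigskip
\noindent{\it Proof of {\rm(c)} and {\rm(d)}.}\enspace
(i) $\Leftrightarrow$ (v).\enspace
Let $K_1,K_2$ be the values of $J_{A,B}^\theta$ at two pairs $(A,B)$, and let $K$ be its
value at their convex combination with weights $s,1-s$. Condition (i) asks that
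$$
\<X,K^{-1}X\>\le s\<Y,K_1^{-1}Y\>+(1-s)\<Z,K_2^{-1}Z\>
\quad\mbox{whenever }X=sY+(1-s)Z.
$$
By Lemma \ref{L-2.2} this means $K^{-1}\le(sK_1+(1-s)K_2)^{-1}$, that is,
$K\ge sK_1+(1-s)K_2$. The last inequality is what (v) asks.

\medskip
(vii) $\Rightarrow$ (v).\enspace
Let $\psi$ be as in (L2), and let $S,T$ be commuting positive definite operators on $\bM_n$.
Then $\psi(ST^{-1})T=\int(sS^{-1}+(1-s)T^{-1})^{-1}\,d\mu(s)$, so Lemma \ref{L-2.2} gives
$$
\<X,\psi(ST^{-1})TX\>
=\int_{[0,1]}\min_{sY+(1-s)Z=X}\bigl\{s\<Y,SY\>+(1-s)\<Z,TZ\>\bigr\}\,d\mu(s).
$$
The integrand is a minimum of increasing linear functions of $(S,T)$, so the right-hand
side is increasing and concave. Taking $\psi=f$ and $(S,T)=(L_A,R_B)$ shows that $J_{A,B}$
is concave in $(A,B)$ for the operator order. Taking $\psi(x)=x^\theta$ and $T$ the identity
shows that $S\mapsto S^\theta$ is increasing and concave. Hence the composition
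$J_{A,B}^\theta$ is concave, which is (v).

\medskip
(v) $\Rightarrow$ (vi) holds because $\log$ is increasing and concave.

\medskip
(vi) $\Rightarrow$ (vii).\enspace
By \eqref{F-1.3}, $\log\Tr A^\theta$ is concave on $\bP_n$. For $n=1$ this forces
$\theta>0$. For $n=2$, as $I_2$ is the midpoint of $\diag(x,2-x)$ and $\diag(2-x,x)$, it
gives
$$
x^\theta+(2-x)^\theta\le2,\qquad0<x<2.
$$
Letting $x\nearrow2$ yields $\theta\le1$. Lemma \ref{L-2.3} applies with $t=-\theta$, since
then $\{F_X\ge1\}=\{\log I_f^{-\theta}(\cdot,\cdot,X)\ge0\}$ is convex. So $f$ is operator
monotone.

\medskip
We have shown that (i), (v), (vi) and (vii) are equivalent. They imply (viii) trivially,
and they imply (iii) because (i) gives the convexity and (vii) gives $\theta>0$.

\medskip
(iii) $\Rightarrow$ (ii) and (viii).\enspace
Lemma \ref{L-2.3} applies with $t=\theta$, since then
$\{F_X\ge1\}=\{I_f^\theta(\cdot,\cdot,X)\le1\}$ is convex. It gives (viii) and the concavity
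of $F_X$. Hence $\log I_f^\theta(\cdot,\cdot,X)=-\theta\log F_X$ is convex.

\medskip
(ii) $\Rightarrow$ (iii).\enspace
A log-convex function is convex. By \eqref{F-1.3} with $n=1$, $-\theta\log x$ is convex, so
$\theta>0$.\qed

\bigskip
\noindent{\it Proof of {\rm(e)}.}\enspace
The first implication holds by definition. Assume (iv). If $\theta>0$, then (iii) holds and
$\theta\le2$ by (c). So let $p:=-\theta>0$. By the case $n=1$, the function
$\phi(\alpha,\beta):=(f(\alpha/\beta)\beta)^p$ is convex on $(0,\infty)^2$. Since
$\phi(\alpha,\alpha)=f(1)^p\alpha^p$, we have $p\ge1$.

To see that $p\le2$, take $x>1$ and
$$
C:=\begin{bmatrix}3&2\\2&2\end{bmatrix},\quad
D:=\begin{bmatrix}1&0\\0&2x-2\end{bmatrix},\quad
A:=\frac{C+D}{2}=\begin{bmatrix}2&1\\1&x\end{bmatrix},\quad
E:=\begin{bmatrix}1&0\\0&0\end{bmatrix}.
$$
Neither $I_f^\theta(C,C,E)$ nor $I_f^\theta(D,D,E)=f(1)^p$ depends on $x$. By (iv),
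therefore, $I_f^\theta(A,A,E)$ stays bounded as $x\to\infty$.

Write $A=\alpha P+\beta Q$ with rank one orthogonal projections $P$ and $Q=I_2-P$. Then
$\alpha+\beta=x+2$ and $(\alpha-\beta)P_{12}=A_{12}=1$, so
$$
\Tr EPEQ=\Tr EQEP=P_{11}(1-P_{11})=|P_{12}|^2=(\alpha-\beta)^{-2}\ge(x+2)^{-2}.
$$
Keeping only these two terms of \eqref{F-1.1} and using the convexity of $\phi$, we get
$$
I_f^\theta(A,A,E)\ge\frac{\phi(\alpha,\beta)+\phi(\beta,\alpha)}{(x+2)^2}
\ge\frac{2\phi\bigl(\frac{x+2}{2},\frac{x+2}{2}\bigr)}{(x+2)^2}
=2^{1-p}f(1)^p(x+2)^{p-2}.
$$
Boundedness forces $p\le2$.\qed

\bigskip
In \cite[Theorem 2.1\,(b)]{HP2} the function $f_{-\theta,\sym}$ is written for all six
conditions. Since (v) and (vi) concern $I_f^{-\theta}$, the sign must be reversed for these
two. This makes no difference when $f=\tilde f$, but in general both directions fail without
the change.

\begin{example}\label{E-2.4}\rm
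Let $\theta=1$ and $f(x):=x^2(1+x)/(1+x^2)$. Then $\tilde f(x)=(1+x)/(1+x^2)$, and
$$
f_{1,\sym}(x)=\frac{1+x}{2},\qquad f_{-1,\sym}(x)=\frac{2x^2(1+x)}{(1+x^2)^2}.
$$
For Hermitian $H$, \eqref{F-1.4} gives $I_f^{-1}(\rho,\rho,H)=\Tr\rho H^2$, so (v$''$) and
(vi$''$) hold for $f$. But the positive function $f_{-1,\sym}$ tends to $0$ at infinity. It
is not increasing, and by (d) it satisfies neither (v) nor (vi).

For the other direction take $k(x):=x/f(x)$. Then $k_{-1,\sym}(x)=2x/(1+x)$ is operator
monotone, so it satisfies (v) and (vi). But $k_{1,\sym}(x)\to\infty$ as $x\searrow0$, so by
(b) and (d) both (v$''$) and (vi$''$) fail for $k$.
\end{example}

\end{document}
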